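\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathscr E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}

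\title[Multiple valued stationary harmonic maps]{Partial regularity and rectifiable stratification for multiple valued stationary harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an $\e$-regularity theorem for stationary $Q$-valued harmonic maps from $\R^m$ into an arbitrary compact manifold, for all $m$ and $Q$. Such a map is H\"older continuous outside a closed set of zero $(m-2)$-dimensional Minkowski content, and the dimension $m-2$ is optimal. The rectifiability and volume estimates for the quantitative strata, proved by Hirsch, Stuvard and Valtorta for minimizers, are shown to hold for all stationary maps. We also extend their codimension three estimate to every family of stationary maps whose energy does not concentrate on an $(m-2)$-plane. This condition is necessary for the quantitative form of the estimate.
\end{abstract}

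\maketitle

\section{Introduction}

Functions with $Q$ unordered values entered geometric analysis through Almgren's work \cite{Alm} on area minimizing currents, where they describe the sheets of a surface near a branch point. A modern account of the theory is \cite{DS11}. Hirsch \cite{Hir} considered minimizers of the Dirichlet energy whose $Q$ values lie in a compact manifold $\N\subset\R^N$. He showed that the set $\sing_H(u)$, made of the points in no neighborhood of which $u$ is continuous, has dimension at most $m-3$. Hirsch, Stuvard and Valtorta sharpened this as follows.

\begin{theorem}[{\cite[Theorem 1.2]{HSV}}]\label{t:HSV}
Let $u\colon B_2\subset\R^m\to\A_Q(\N)$ be energy minimizing, with energy at most $\Lambda$. Then $\sing_H(u)$ is $(m-3)$-rectifiable, and $\Vol(B_r(\sing_H(u)\cap B_1))\le C(m,\N,Q,\Lambda)\,r^3$.
\end{theorem}

They derive it from their main estimate \cite[Theorem 4.17]{HSV}, which concerns the quantitative strata $\cS^k_{\e,r}(u)$ of a minimizer. They also introduce \emph{stationary $Q$-harmonic maps}, the critical points of the energy under inner and outer variations, and note in \cite[Remark 4.16]{HSV} that no $\e$-regularity theorem is available for them.

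Our purpose is to remove the assumption of minimality from this theory. Write $\E(x,r)=r^{2-m}\int_{B_r(x)}|Du|^2$. We take $m\ge3$ throughout; the planar case of the next theorem follows by adding a variable.

\begin{theorem}\label{t:eps}
There are $\e_0=\e_0(m,\N,Q)>0$ and $\alpha,C>0$, the latter two depending only on $m,N,Q$, with the following property. If $u\colon B_{R_0}(x_0)\to\A_Q(\N)$ is stationary $Q$-harmonic and $\E(x_0,R_0)\le\e_0$, then
\[
\E(x,r)\le C(r/R)^{2\alpha}\E(x,R)\qquad\text{for }x\in B_{R_0/2}(x_0),\ 0<r\le R\le R_0/2 .
\]
In particular $u$ is of class $C^{0,\alpha}$ in $B_{R_0/2}(x_0)$.
\end{theorem}

\begin{theorem}\label{t:strata}
Let $u\colon B_2\to\A_Q(\N)$ be stationary $Q$-harmonic, with $\E(0,2)\le\Lambda$.
\begin{itemize}
\item[(i)] The volume of $B_r(\sing_H(u)\cap B_1)$ is at most $C(m)\e_0^{-1}\Lambda r^2$ for $r\le1$, and it is $o(r^2)$ as $r\to0$. Moreover $\Ha^{m-2}(\sing_H(u))=0$.
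\item[(ii)] For all $k\in\{0,\dots,m\}$, $\e>0$, $x\in\R^m$ and $0<r\le R\le1$,
\[
\Vol\big(B_r(\cS^k_{\e,r}(u)\cap B_1\cap B_R(x))\big)\le C(m,\Lambda,\e)\,r^{m-k}R^k ,
\]
and $\cS^k_\e(u)\cap B_1$ is $k$-rectifiable.
\end{itemize}
\end{theorem}

Part (ii) is \cite[Theorem 4.17]{HSV} without minimality. The dimension in (i) cannot be lowered. Jiang, Li and Yu \cite[Corollary 1.2]{JLY} have constructed, for each $m\ge3$, a stationary harmonic map $v$ into a smooth compact manifold whose singular set has dimension $m-2$, and $Q\llbracket v\rrbracket$ is then stationary $Q$-harmonic. So Theorem \ref{t:HSV} needs some hypothesis in place of minimality, and we identify it.

Say that a family $\cF$ of maps on an open set $\Omega$ \emph{concentrates} if there are $u_i\in\cF$ and balls $B_{R_i}(x_i)$, all contained in one compact subset of $\Omega$, such that the energy measures of $u_i(x_i+R_i\,\cdot)$ converge weakly in $B_1$ to a nonzero measure supported on an $(m-2)$-plane. Let $\Sigma_r(u)$ be the set of $x$ with $B_r(x)\subset\Omega$ and $\E(x,r)\ge\e_0$. By Theorem \ref{t:eps}, it contains every $x\in\sing_H(u)$ with $B_r(x)\subset\Omega$.

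\begin{theorem}\label{t:three}
Let $\cF$ be a family of stationary $Q$-harmonic maps $\Omega\to\A_Q(\N)$ with uniformly bounded energy. The following are equivalent:
\begin{itemize}
\item[(a)] $\cF$ does not concentrate;
\item[(b)] for each compact $K\subset\Omega$ there is $C$ such that, for all $u\in\cF$, $B_R(x)\subset K$ and $0<r\le R$,
\[
\Vol\big(B_r(\Sigma_r(u)\cap B_R(x))\big)\le Cr^3R^{m-3}.
\]
\end{itemize}
If they hold, $\sing_H(u)$ is $(m-3)$-rectifiable for every $u\in\cF$.
\end{theorem}

Minimizers do not concentrate, so this contains Theorem \ref{t:HSV}. It also covers stable stationary maps into spheres of dimension at least three. As in \cite{HSV}, we do not study the branch points at which $u$ is continuous.

\medskip
For $Q=1$, Theorem \ref{t:eps} is due to Evans \cite{Eva} and Bethuel \cite{Bet}; see also Rivi\`ere and Struwe \cite{RS}. Their proofs use compensation properties of the harmonic map equation. When $Q\ge2$, the outer variations do not imply continuity even if $m=2$ and the target is $\R$, as Hirsch and Spolaor \cite{HS} showed. For \emph{Euclidean} targets, continuity of stationary $Q$-valued maps was proved for $m=2$ in \cite{CLin,HS}, and very recently for $m\ge3$ by Lee \cite{Lee}.

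Lee's paper is the closest to ours, and the local ingredients that we use appear there. He orders each coordinate of the $Q$ values to get a single valued map $U$ whose Laplacian is a measure. He bounds the stress of a potential from below by means of the heat flow. He locates energy concentrated near an $(m-2)$-plane through its moments and a second, smaller scale, and he detects a logarithmic profile with a normal dilation. Lemma \ref{l:sort} and Sections \ref{s:neck}--\ref{s:plane} are versions of these ideas, proved here in the form we need.

The global part of his argument depends on the flatness of the target. There $|u|^2$ is subharmonic, so the energies $\E(x,2^{-j})$ are summable, and this allows him to select one ball on which to reach a contradiction. A compact target has no nonconstant convex function, and no such summability is known beforehand. We prove instead an inequality on \emph{every} ball where the energy is pinched, with no assumption on the sign or the distribution of $\Delta U$ (Proposition \ref{p:local}). We then sum it over all positions and scales in a square function. The outcome is Theorem \ref{t:key}: a solution of the inner variation equation cannot concentrate energy if its Laplacian has small mass and natural growth.

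\medskip
Section \ref{s:prelim} reduces the problem to single valued maps and states Theorem \ref{t:key}. Sections \ref{s:neck} and \ref{s:plane} contain the local estimates, and Section \ref{s:sum} the proof of $\e$-regularity. Section \ref{s:cover} treats the strata by the method of Naber and Valtorta \cite{NV17,NV16}. Theorem \ref{t:three} and some examples are in Section \ref{s:three}.

\section{Notation and preliminaries}\label{s:prelim}

We follow \cite{DS11} for Sobolev $Q$-valued maps $u=\sum_\ell\llbracket u_\ell\rrbracket$. The manifold $\N\subset\R^N$ is smooth, compact and without boundary. Its second fundamental form is $A$, and $\kappa=\sup|A|$. We write $B_r=B_r(0)$, and $B_r(S)$ is the $r$-neighborhood of a set $S$.

\subsection{Stationary maps}
A map $u\in W^{1,2}(\Omega,\A_Q(\N))$ is \emph{stationary $Q$-harmonic} if
\begin{gather}
\int\sum_{i,j}\Big(|Du|^2\delta_{ij}-2\sum_\ell\langle D_iu_\ell,D_ju_\ell\rangle\Big)D_iX^j=0,\label{e:inner}\\
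\int\sum_{i,\ell}\Big(\langle D_iu_\ell,D_i(Y(x,u_\ell))\rangle+\langle A_{u_\ell}(D_iu_\ell,D_iu_\ell),Y(x,u_\ell)\rangle\Big)=0\label{e:outer}
\end{gather}
for all $X\in C^1_c(\Omega,\R^m)$ and all $Y\in C^1(\Omega\times\R^N,\R^N)$ compactly supported in $x$. We call a single valued $U\in W^{1,2}(\Omega,\R^d)$ \emph{inner stationary} if it satisfies \eqref{e:inner}. By mollification, $X$ may be taken Lipschitz.

For such $U$ let $\mu=|DU|^2dx$ and $\E(x,r)=r^{2-m}\mu(B_r(x))$. The mollified energy is
\[
\theta(x,r)=r^{2-m}\int\varphi(|x'-x|/r)\,d\mu(x'),\qquad\varphi(t)=((1-t)^+)^2 .
\]
Another weight with $-\varphi'\ge(1-t)^+$ would only change the constants. Testing \eqref{e:inner} with radial fields, as in \cite[Section 3]{HSV}, shows that $\E$ and $\theta$ are nondecreasing in $r$ and that
\begin{equation}\label{e:pinch}
r^{-m}\int_{B_r(x)}|DU(x')\cdot(x'-x)|^2dx'\le C(m)\big(\theta(x,2r)-\theta(x,r)\big).
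\end{equation}
Also $c(m)\E(x,r/2)\le\theta(x,r)\le\E(x,r)$. We shall often use that a monotone $f\colon(0,\infty)\to[0,\Lambda]$ satisfies
\begin{equation}\label{e:tele}
\int_0^\infty|f(c_2t)-f(c_1t)|\frac{dt}t\le\Lambda\log\frac{c_2}{c_1}\qquad(0<c_1<c_2).
\end{equation}

Given an $(m-2)$-plane $L$ and an origin on it, we write $x=(y,z)\in L\times L^\perp$. Let $\bn=z/|z|$, and let $\bt$ be its rotation by a right angle in $L^\perp$. The field $X=\psi(y)^2\Gamma(|z|)z$ in \eqref{e:inner} gives
\begin{equation}\label{e:cyl}
\int\psi^2\Big(2\Gamma|D_yU|^2+|z|\Gamma'\big(|DU|^2-2|D_\bn U|^2\big)\Big)=4\int\psi\,\Gamma\,\langle DU\cdot z,DU\cdot D\psi\rangle .
\end{equation}
With $\Gamma=(r^2-|z|^2)^+$ and $\psi$ a cutoff between the radii $r$ and $3r/2$, we obtain, as in \cite[Lemma 5.6]{HSV},
\begin{equation}\label{e:height}
\int_{\{|y|<r,\,|z|<r\}}|z|^2d\mu\le C\int_{B_{2r}}\big(r^2|D_yU|^2+|DU\cdot z|^2\big).
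\end{equation}

\subsection{Ordered coordinates}
For $a=1,\dots,N$ let $U^a_1\ge\dots\ge U^a_Q$ be the $a$-th coordinates of the values of $u$, arranged in decreasing order. They are Lipschitz functions of $u$, so they form a map $U\in W^{1,2}(\Omega,\R^{NQ})$. The Euclidean case of the next lemma is in \cite[Section 2]{Lee}.

\begin{lemma}\label{l:sort}
Let $u$ be stationary $Q$-harmonic. Then $\langle D_iU,D_jU\rangle=\sum_\ell\langle D_iu_\ell,D_ju_\ell\rangle$ a.e., so $U$ is inner stationary. Moreover, in the sense of distributions,
\begin{equation}\label{e:sub}
\Delta(U^a_1+\dots+U^a_k)\ge-\kappa|DU|^2\qquad\text{for all }a,k .
\end{equation}
\end{lemma}

\begin{proof}
Up to a null set, $\Omega$ is a countable union of measurable sets on which $u$ has a Lipschitz selection; see \cite[Proposition 2.5]{DS11} and \cite[Lemma 1.1]{DS15}. Subdivide them so that the order of the coordinates is fixed on each. It follows that a.e.\ the pairs $(U^a_\ell,DU^a_\ell)$ are a permutation of the pairs $(u^a_\ell,Du^a_\ell)$. This proves the first claim.

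Fix $a$ and put $v=(U^a_1,\dots,U^a_Q)$. By approximation, \eqref{e:outer} holds for $Y(x,p)=\eta(x)(p^a)^{j-1}e_a$ whenever $\eta\in W^{1,2}\cap L^\infty$ has compact support. A symmetric polynomial $F$ on $\R^Q$ is a polynomial in the power sums, so $\partial_\ell F(v)=\sum_{j=1}^QF_j(v)v_\ell^{j-1}$ with symmetric polynomials $F_j$. Take $\eta=\phi F_j(v)$, where $0\le\phi\in C_c^\infty(\Omega)$, and sum over $j$:
\[
\Big|\int\langle D(F\circ v),D\phi\rangle+\phi\sum_iD^2F(v)(D_iv,D_iv)\Big|\le\kappa\int\phi\,\max_\ell|\partial_\ell F(v)|\,d\mu .
\]
Since $v$ is bounded, approximation in $C^2$ extends this to all smooth symmetric $F$. Apply it to radial mollifications of the sum of the $k$ largest entries. These are convex and have $|\partial_\ell F|\le1$, so $\Delta(F\circ v)\ge-\kappa|DU|^2$. In the limit we get \eqref{e:sub}.
\end{proof}

By \eqref{e:sub}, $\Delta U$ is a Radon measure. Its total variation $\nu=|\Delta U|$ satisfies
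\begin{equation}\label{e:mass}
\int\phi\,d\nu\le C\Big|\int U\Delta\phi\Big|+C\kappa\int\phi\,d\mu\qquad\text{for }0\le\phi\in C_c^\infty(\Omega),
\end{equation}
with $C=C(N,Q)$. Taking a cutoff function and integrating by parts, we find
\begin{equation}\label{e:growth}
\nu(B_r(x))\le Cr^{m-2}\big(\E(x,2r)^{1/2}+\kappa\,\E(x,2r)\big)\qquad\text{if }B_{2r}(x)\subset\Omega .
\end{equation}

\subsection{The main estimate}

\begin{definition}
An inner stationary $U\in W^{1,2}(\Omega,\R^d)$ is \emph{$M$-admissible} if $\Delta U$ is a Radon measure and $\nu=|\Delta U|$ satisfies $\nu(B_r(x))\le Mr^{m-2}\E(x,2r)^{1/2}$ whenever $B_{2r}(x)\subset\Omega$.
\end{definition}

This property is preserved by similarities of the domain and by multiplication of $U$ by a constant.

\begin{theorem}\label{t:key}
For every $\eta>0$ there is $C=C(m,d,M,\eta)$ such that, if $U$ is $M$-admissible in $B_4$ and $\mu(B_4)\le1$, then
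\[
\mu(B_1)\le\eta+C\Big(\nu(B_3)+\int_{B_3}|U|^2\Big).
\]
\end{theorem}

The proof is in Section \ref{s:sum}. The next two sections prepare it.

\section{The Laplacian near a plane of codimension two}\label{s:neck}

In this section constants depend only on $m$ and $d$. We begin with a lower bound for the stress in a fixed direction; compare \cite[Proposition 5.1]{Lee}.

\begin{lemma}\label{l:pos}
Let $V\in W^{1,2}(\R^m,\R^d)$ have compact support. Suppose $\Delta V$ is a measure with $|\Delta V|(B_r(x))\le ar^{m-2}$ for all balls. Then for every unit vector $e$ and $0<s<1$,
\[
\int\big(|DV|^2-2|D_eV|^2\big)\ge-s\int|DV|^2-Ca\log(3/s)\,|\Delta V|(\R^m).
\]
\end{lemma}

\begin{proof}
We may assume $d=1$. Let $G_t$ be the heat kernel and $\sigma_t=G_t*\Delta V$. The kernel
\[
k_t=G_t+2tD_e^2G_t=\frac{\langle x,e\rangle^2}{2t}\,G_t
\]
satisfies $0\le k_t\le CG_{2t}$ and has symbol $(1-2t\langle\xi,e\rangle^2)e^{-t|\xi|^2}$. Put $f=\sigma_{st/2}$ and $J(t)=\int(k_t*f)f$. Plancherel's theorem gives
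\[
(1+s)^2\int_0^\infty J(t)\,dt=(1+s)\int|DV|^2-2\int|D_eV|^2 .
\]
Since $k_t\ge0$, we have $-J(t)\le2\int(k_t*f^+)f^-\le C\int(G_t*f^+)(G_t*f^-)$. By the growth assumption both factors are at most $Ca/t$. Their minimum is $\frac12(G_t*|f|-|G_t*f|)$. Hence
\[
-J(t)\le\frac{Ca}t\big(\|\sigma_{st/2}\|_{L^1}-\|\sigma_{t+st/2}\|_{L^1}\big).
\]
The function $t\mapsto\|\sigma_t\|_{L^1}$ is nonincreasing and bounded by $|\Delta V|(\R^m)$, so \eqref{e:tele} concludes the proof.
\end{proof}

The next estimate expresses that an inner stationary map cannot look like a multiple of $\log|z|$ outside a thin tube. The energy inside the tube appears on its right side only through $DU\cdot z$.

\begin{proposition}\label{p:neck}
Let $q=3m+17$ and let $s>0$ be smaller than an absolute constant. Let $U$ be inner stationary in $B_3$ with $\mu(B_3)\le1$. Suppose $\Delta U$ is a measure with $\nu(B_3\cap B_r(x))\le r^{m-2}$ for all balls. Fix an $(m-2)$-plane $L$ through $0$, and set $O=B_3\cap\{|z|>s^4\}$ and
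\[
\cR=\int_{B_3\cap\{|z|<s\}}|DU\cdot z|^2+s^{1/8}\mu(O)+s^{-q}\nu(O).
\]
Then $\big|\int U\Delta\phi\big|^2\le C\|\phi\|^2_{C^2}\,\cR$ for all $\phi\in C^\infty_c(B_1)$.
\end{proposition}

\begin{proof}
Let $0\le\psi(y)\le1$ be a cutoff function, equal to $1$ for $|y|\le1$ and supported in $|y|<2$. Define
\[
w(\rho)=\big(\min\{\rho/s^2,s^2/\rho\}^{1/8}-s^{1/8}\big)^+,\qquad
\Gamma(\rho)=\int_\rho^\infty w(t)^2\frac{dt}t,\qquad\zeta=\psi(y)w(|z|).
\]
Then $\spt w=[s^3,s]$, $\rho|w'|\le\frac18(w+s^{1/8})$, $\int w\,dt/t\le16$ and $\Gamma\le8$. Integrating $(w^2)'$ from $\rho$ to $\infty$ gives
\begin{equation}\label{e:w}
w^2\le\tfrac14\Gamma+4s^{1/8}.
\end{equation}
For small $s$ we also have $w\ge\frac12$ on $[s^2,4s^2]$, and hence $\Gamma\ge c$ on $[0,2s^2]$.

\emph{Step 1: splitting.} Let $V$ be the Newtonian potential with $\Delta V=\Delta U\mres O$. Then $H=U-V$ is harmonic in $O$. On $B_3$ we have $|V|+|DV|\le C\int_O|x-x'|^{1-m}d\nu(x')$. By Cauchy--Schwarz and the growth of $\nu$, also
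\[
|V(x)|^2\le C\int_O|x-x'|^{\frac52-m}d\nu(x')\int_O|x-x'|^{\frac32-m}d\nu(x')\le C\int_O|x-x'|^{\frac32-m}d\nu(x').
\]
Integrating these bounds, we obtain
\begin{equation}\label{e:V}
\int_{B_3}\big(|V|+|DV|+|V|^2\big)\le C\nu(O),\qquad\int_{B_3\cap B_r(x)}\big(|V|+|DV|\big)\le Cr^{m-1}.
\end{equation}
In particular $\|DH\|_{L^1(O)}\le C$, so $|DH|\le Cs^{-3m}$ on $O'=B_{5/2}\cap\{|z|>s^3/2\}$. Therefore $V\in W^{1,2}(O')$ and
\begin{equation}\label{e:cross}
\int_{O'}|DH||DV|\le C\cR,\qquad s^{1/8}\int_{O'}\big(|DH|^2+|DV|^2\big)\le C\cR .
\end{equation}

\emph{Step 2: the potential.} Take smooth functions $\chi_i$ with $\sum\chi_i^2=1$ and $|D^j\chi_i|\le Cs^{-4j}$ for $j=1,2$, supported in balls $B_{s^4}(x_i)$ of bounded overlap. Keep only the balls that meet $\spt\zeta$. They lie in $O'$, and $\zeta^2$ and $\bt$ vary by at most $Cs$ on each.

By \eqref{e:V}, the maps $V_i=\chi_iV$ satisfy the hypotheses of Lemma \ref{l:pos} with $a=Cs^{-8}$, and $\sum_i|\Delta V_i|(\R^m)\le Cs^{-8}\nu(O)$. By Young's inequality, on $B_{s^4}(x_i)$ the two functions
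\[
\zeta(x_i)^2\big(|DV_i|^2-2|D_{\bt(x_i)}V_i|^2\big)\qquad\text{and}\qquad\chi_i^2\zeta^2\big(|DV|^2-2|D_\bt V|^2\big)
\]
differ by at most $Cs|DV|^2+Cs^{-9}|V|^2$. Apply the lemma with $e=\bt(x_i)$ and sum over $i$:
\begin{equation}\label{e:Vpos}
\int\zeta^2\big(|DV|^2-2|D_\bt V|^2\big)\ge-Cs\int_{O'}|DV|^2-Cs^{-17}\nu(O)\ge-C\cR .
\end{equation}

\emph{Step 3: the harmonic part.} Let $H_1$ be $H$ minus its average under rotations about $L$. It is harmonic in $O$. Caccioppoli's inequality, followed by Wirtinger's inequality on the circles around $L$, gives
\[
\int\zeta^2|D_\bt H|^2\le\int\zeta^2|DH_1|^2\le4\int|D\zeta|^2|H_1|^2\le4\int|z|^2|D\zeta|^2|D_\bt H|^2 .
\]
Now $|z||D\zeta|\le\frac18\zeta+Cs^{1/8}\mathbf 1_{O'}$. Absorbing the first term and using \eqref{e:cross}, we get $\int\zeta^2|D_\bt H|^2\le C\cR$. Together with \eqref{e:cross} and \eqref{e:Vpos}, this yields
\begin{equation}\label{e:Upos}
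\int\zeta^2\big(|DU|^2-2|D_\bt U|^2\big)\ge\int\zeta^2|DH|^2-C\cR .
\end{equation}

\emph{Step 4: the inner variation.} We have $|z|\Gamma'=-w^2$ and $|DU|^2=|D_yU|^2+|D_\bn U|^2+|D_\bt U|^2$. So \eqref{e:cyl} and Young's inequality give
\[
\int\psi^2(\Gamma-2w^2)|D_yU|^2+\int\zeta^2\big(|DU|^2-2|D_\bt U|^2\big)\le4\int\Gamma|D\psi|^2|DU\cdot z|^2\le C\cR .
\]
By \eqref{e:w}, $\Gamma-2w^2\ge\frac12\Gamma-8s^{1/8}\mathbf 1_{[s^3,s]}$. Using \eqref{e:Upos} we conclude that
\[
\int\psi^2\Gamma|D_yU|^2+\int\zeta^2|DH|^2\le C\cR .
\]
Let $T=\{|y|<1,\ |z|<2s^2\}$ and $T'=T\cap\{|z|>s^2\}$. Then $\Vol(T)\le Cs^4$. Also $s^{-2}\nu(O)\le C\cR^{1/2}$, since $\nu(O)\le C$. By Cauchy--Schwarz and \eqref{e:V},
\begin{equation}\label{e:T}
\int_T|D_yU|+s^{-2}\int_{T'}|DU|\le C\cR^{1/2}.
\end{equation}

\emph{Step 5: conclusion.} Assume $\|\phi\|_{C^2}\le1$, and let $\chi(z)$ be a cutoff between the radii $s^2$ and $2s^2$. Up to an error of size $\nu(O)$, the integral $-\int U\Delta\phi$ equals
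\[
\int DU\cdot D(\chi\phi)=\int\phi\,DU\cdot D\chi+\int\chi\,D_yU\cdot D_y\phi+\int\chi\,D_zU\cdot D_z\phi .
\]
The first two terms are controlled by \eqref{e:T}. For the third, let $c(y)$ be the mean of $U(y,\cdot)$ over $s^2<|z|<2s^2$. Integration by parts in $z$ bounds it by $Cs^{-2}\int_T|U-c|\le C\|U-c\|_{L^2(T)}$.

Every compactly supported $f\in W^{1,2}(\R^2)$ satisfies $\int f^2=-\int f\,Df\cdot z$, and hence $\int f^2\le\int|Df\cdot z|^2$. Apply this to $\chi(U-c)$ on each slice, and use Poincar\'e's inequality on the annulus:
\[
\int_T|U-c|^2\le C\int_T|DU\cdot z|^2+Cs^4\mu(T')\le C\cR .\qedhere
\]
\end{proof}

\section{The approximating plane}\label{s:plane}

Fix a radial $\phi\in C_c^\infty(B_{1/5})$ with $\int\phi=1$. Put $\phi_\rho=\rho^{-m}\phi(\cdot/\rho)$ and
\[
a(x,\rho)=\rho^2\,(\phi_\rho*\Delta U)(x).
\]
The important feature of the next estimate is the small factor $R^2$ in front of the pinching $p$.

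\begin{proposition}\label{p:local}
There is $b=b(m)\ge2$ with the following property. Let $U$ be $M$-admissible in $B_{20}$, with $\mu(B_{20})\le\Lambda$ and $\E(0,R)\ge1$ for some $R\le R_1(m,\Lambda)$. Set
\[
P(x)=\theta(x,16)-\theta(x,R^b),\qquad p=\int_{B_1}P\,d\mu .
\]
If $p\le R^b$, then, with $C=C(m,d,M,\Lambda)$,
\[
|a(0,R)|^2\le CR^2p+CR^{-b}\int_{B_1}P\,d\nu .
\]
\end{proposition}

\begin{proof}
Let $t=R^{8m+1}$ and $b=(8m+1)(6m+q)$, so that $p\le R^b\le t^{6m}$. By monotonicity $\mu(B_1)\ge1$, and $\mu(B_r(x))\le Cr^{m-2}$ for $x\in B_{10}$ and $r\le10$.

\emph{Step 1: a first plane.} Let $\bar x$ be the barycenter of $\mu\mres B_1$. Let $\lambda_1\ge\dots\ge\lambda_m$ and $e_1,\dots,e_m$ be the eigenvalues and orthonormal eigenvectors of $\int_{B_1}(x-\bar x)\otimes(x-\bar x)\,d\mu$. The $r$-neighborhood of any $(m-3)$-plane has mass at most $Cr$ in $B_1$, so $\lambda_{m-2}\ge c$. Integrate \eqref{e:pinch}, with $r=8$, against $\mu\mres B_1$:
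\[
\int_{B_7}\Big(\mu(B_1)\,|DU(x)\cdot(x-\bar x)|^2+\sum_i\lambda_i|D_{e_i}U(x)|^2\Big)dx\le Cp .
\]
Let $L=\bar x+\operatorname{span}(e_1,\dots,e_{m-2})$. Use coordinates $(y,z)$ centered at the point of $L$ nearest to $0$, and let $Z=\{|y|<2,\ |z|<2\}\supset B_1$. By \eqref{e:height},
\begin{equation}\label{e:flat}
\int_Z|D_yU|^2+\int_Z|z|^2d\mu\le Cp .
\end{equation}
Thus $\mu(Z\cap\{|z|\ge t\})\le Ct^{-2}p\le\frac12R^{m-2}\le\frac12\mu(B_R)$. In particular $L$ meets $B_{2R}$.

\emph{Step 2: the moments of the slices.} Let $\chi(z)$ be a cutoff between the radii $t$ and $2t$, and set
\[
f(y)=\int\chi\,|DU|^2dz,\qquad g(y)=\int\chi\,z\,|DU|^2dz .
\]
Let $Y(y)$ be a vector field parallel to $L$ and $\psi(y)$ a function, both supported in $|y|<2$. Test \eqref{e:inner} with $\chi Y$, and with $\chi(\langle z,e\rangle D\psi-\psi e)$ for unit vectors $e\perp L$. The symmetric gradient of $\langle z,e\rangle D\psi-\psi e$ is $\langle z,e\rangle D^2\psi$, which has only tangential components. The terms containing $D\chi$ are supported in $\{|z|\ge t\}$. Hence \eqref{e:flat} gives
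\begin{equation}\label{e:mom}
\Big|\int f\Div Y\Big|\le Ct^{-3}p\,\|Y\|_{C^1},\qquad\Big|\int g\,\Delta\psi\Big|\le Ct^{-3}p\,\|\psi\|_{C^2}.
\end{equation}

Let $k\ge0$ be a smooth radial kernel of integral one supported in the unit ball of $\R^{m-2}$, and let $k_t=t^{2-m}k(\cdot/t)$. The function $k_t-k$ is radial with zero integral. It therefore equals $\Delta\psi$ for some $\psi$ supported in the unit ball, with $\|\psi\|_{C^2}\le Ct^{-m}$. Also $k-k(\cdot-y_0)$ is the divergence of $y_0\int_0^1k(\cdot-\lambda y_0)\,d\lambda$. Put $f_0=\int kf$. Since $t^{-m-3}p\le t\sqrt p$, \eqref{e:mom} implies
\begin{equation}\label{e:mean}
|k_t*f-f_0|+|k_t*g-k*g|\le Ct\sqrt p\qquad\text{for }|y|<\tfrac12 .
\end{equation}
By Step 1, $\int_{|y|<2R}k_t*f\ge\frac12R^{m-2}$. Hence $c\le f_0\le C$. The function $h=(k*g)/f_0$ satisfies
\[
\|h\|_{C^2(\{|y|<1/2\})}\le C\int_Z|z|\,d\mu\le C\sqrt p .
\]

\emph{Step 3: a better plane.} For $x=(y,z)$ in $Z'=\{|y|<\frac12,\ |z|<2t\}$ define
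\[
\xi(x)=\int k_t(y-y')\chi(z')\,(x-x')\,d\mu(x'),\qquad x'=(y',z').
\]
The integrand vanishes unless $x'\in B_{5t}(x)\subset B_1$. By Cauchy--Schwarz, Fubini and \eqref{e:pinch},
\[
\int_{Z'}|DU\cdot\xi|^2\le Ct^{2-m}\int_{B_1}\int_{B_{5t}(x')}|DU(x)\cdot(x-x')|^2dx\,d\mu(x')\le Ct^2p .
\]
The component of $\xi$ along $L$ is $O(t)$. By \eqref{e:mean}, its normal component is $f_0(z-h(y))+O(t\sqrt p)$. With \eqref{e:flat} we obtain
\[
\int_{Z'}|D_zU\cdot(z-h(y))|^2\le Ct^2p .
\]

Let $l$ be the first order Taylor polynomial of $h$ at $y=0$. Let $\tilde L$ be its graph, and $\tilde z$ the normal coordinate relative to $\tilde L$. The plane $\tilde L$ meets $B_{3R}$. The set $B_{15R}\cap\{|\tilde z|<t\}$ is contained in $Z'$. On it $|h-l|\le CR^2\sqrt p$, and the vectors $\tilde z$ and $z-l(y)$ differ by at most $Ct\sqrt p$. Therefore
\begin{equation}\label{e:gain}
\int_{B_{15R}\cap\{|\tilde z|<t\}}|DU\cdot\tilde z|^2\le Ct^2p+C(R^4+t^2)\,p\,\mu(B_{15R})\le CR^{m+2}p .
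\end{equation}
If $x\in B_{15R}$ and $|\tilde z(x)|>t^4$, then $|z|\ge t^4/4$ on $B_{t^5}(x)$. By \eqref{e:flat}, $\theta(x,R^b)\le\theta(x,t^5)\le Ct^{-5m}p\le Ct^m$. On the other hand $\theta(x,16)\ge c\,\mu(B_1)$. So, for $R_1$ small,
\begin{equation}\label{e:drop}
P\ge c\qquad\text{on }B_{15R}\cap\{|\tilde z|>t^4\}.
\end{equation}

\emph{Step 4: conclusion.} Pick $x_0\in\tilde L\cap B_{3R}$, so that $B_R\subset B_{4R}(x_0)$ and $B_{12R}(x_0)\subset B_{15R}$. By admissibility, a fixed multiple of $U(x_0+4R\,\cdot)$ satisfies the hypotheses of Proposition \ref{p:neck}. Apply it with the plane corresponding to $\tilde L$ and with $s=t/(4R)=R^{8m}/4$. The set $O$ corresponds to a subset of the set in \eqref{e:drop}. Scaling back and using \eqref{e:gain},
\[
|a(0,R)|^2\le CR^2p+Cs^{1/8}R^{2-m}\int_{B_1}P\,d\mu+Cs^{-q}R^{2-m}\int_{B_1}P\,d\nu .
\]
Finally $s^{1/8}\le R^m$ and $s^{-q}R^{2-m}\le CR^{-b}$.
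\end{proof}

\section{Proof of the $\e$-regularity theorem}\label{s:sum}

\subsection{Proof of Theorem \ref{t:key}}
Constants depend on $m,d,M$ unless indicated. By Plancherel's theorem there is $c_0>0$ such that every $F\in L^2(\R^m,\R^{d\times m})$ satisfies
\begin{equation}\label{e:LP}
\int_0^\infty\!\!\int|\rho^2\phi_\rho*\Div F|^2\,\frac{dx\,d\rho}{\rho^3}\le c_0\int|F|^2,
\end{equation}
with equality when $F$ is a gradient. We claim that for every large $K_0$,
\begin{equation}\label{e:claim}
\int_0^{1/10}\!\!\int_{B_2}|a(x,\rho)|^2\,\frac{dx\,d\rho}{\rho^3}\le CK_0^{-1}+C(K_0)\,\nu(B_3).
\end{equation}

Let us first deduce the theorem. Take $\chi\in C_c^\infty(B_{3/2})$ equal to $1$ on $B_1$, fix $\rho_0<1/10$, and use the equality in \eqref{e:LP} for $F=D(\chi U)$. The range $\rho\ge\rho_0$ contributes at most $C\rho_0^{-2}\int_{B_3}|U|^2$. For $\rho<\rho_0$ write $F=U\otimes D\chi+\chi DU$. By \eqref{e:LP}, the first summand contributes at most $C\int_{B_3}|U|^2$. As $\chi$ is Lipschitz,
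\[
\|\rho^2\phi_\rho*\Div(\chi DU)-\chi\,a(\cdot,\rho)\|_{L^2}\le C\rho^2 .
\]
So \eqref{e:claim} gives $\mu(B_1)\le C(K_0^{-1}+\rho_0^2)+C(K_0,\rho_0)(\nu(B_3)+\int_{B_3}|U|^2)$, as required. We now prove \eqref{e:claim}.

\emph{Step 1: heavy pairs.} Let $\lambda=K_0^{-b-2}$. Call $(x,\rho)\in B_2\times(0,\frac1{10})$ \emph{heavy} if $\nu(B_{\rho/5}(x))>\lambda\mu(B_\rho(x))$, and \emph{light} otherwise. Let $G$ be the union of the balls $B_{\rho/5}(x)$ over all heavy pairs. Vitali's covering lemma gives $\mu(G)\le\lambda^{-1}\nu(B_3)$. At a heavy pair $a=\rho^2\phi_\rho*\Div(\mathbf 1_GDU)$. By \eqref{e:LP}, these pairs contribute at most $C\lambda^{-1}\nu(B_3)$ to \eqref{e:claim}.

\emph{Step 2: light pairs.} We have $\E(x,\rho)\le\E(x,1)\le1$, and $a(x,\rho)=0$ if $\E(x,\rho)=0$. Say that a light pair has \emph{level} $j\ge1$ if $2^{-j}<\E(x,\rho)\le2^{1-j}$. For such a pair
\begin{equation}\label{e:light}
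|a(x,\rho)|\le C\rho^{2-m}\nu(B_{\rho/5}(x))\le C\lambda2^{-j}.
\end{equation}
Set $K=K_j=K_0\,2^{j/(4b+4m)}$. Let $\Lambda=\Lambda(m)\ge2^m$ be a constant to be fixed in Case 1 below. For $x'\in B_3$ put $\theta_j(x',r)=\min\{2^j\theta(x',r),\Lambda\}$ if $r\le1$, and $\theta_j(x',r)=\Lambda$ if $r>1$. Define
\[
P_j(x',\rho)=\theta_j(x',50K\rho)-\theta_j(x',K^{1-b}\rho)\ge0 .
\]
By \eqref{e:tele},
\begin{equation}\label{e:Pj}
\int_0^\infty P_j(x',\rho)\frac{d\rho}\rho\le C\log K .
\end{equation}
We show that each light pair of level $j$ satisfies
\begin{equation}\label{e:pair}
|a(x,\rho)|^2\le\frac{CK^{-2}}{(K\rho)^{m-2}}\int_{B_{K\rho}(x)}P_j(\cdot,\rho)\,d\mu+\frac{CK^b2^{-j/2}}{\rho^{m-2}}\int_{B_{K\rho}(x)\cap B_3}P_j(\cdot,\rho)\,d\nu ,
\end{equation}
where the first term is present only in Case 2.

\emph{Case 1: either $50K\rho>1$, or $\mu(B_{20K\rho}(x))>\Lambda2^{-j}(K\rho)^{m-2}$.} Let $x'\in B_{\rho/5}(x)$. Then $2^j\theta(x',K^{1-b}\rho)\le2^j\E(x',\rho/2)\le2^{m-1}$. If $50K\rho\le1$, we also have $2^j\theta(x',50K\rho)\ge c(m)\Lambda$. Fix $\Lambda$ so that $c(m)\Lambda\ge2^m$. In both alternatives $P_j(\cdot,\rho)\ge1$ on $B_{\rho/5}(x)$. Multiplying the two bounds in \eqref{e:light} gives \eqref{e:pair} without its first term.

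\emph{Case 2: neither alternative holds.} The map $2^{j/2}U(x+K\rho\,\cdot)$ satisfies the standing hypotheses of Proposition \ref{p:local} with $R=1/K$. Its mollified energies at centers in $B_1$ and radii up to $16$ do not exceed $\Lambda$. So its pinching $P$ is at most $P_j(x+K\rho\,\cdot,\rho)$, and
\[
p\le2^j(K\rho)^{2-m}\int_{B_{K\rho}(x)}P_j(\cdot,\rho)\,d\mu .
\]
If $p\le K^{-b}$, the proposition gives \eqref{e:pair} after scaling back. If $p>K^{-b}$, then \eqref{e:light} gives $2^j|a|^2\le C\lambda^22^{-j}\le CK^{-b-2}\le CK^{-2}p$, and \eqref{e:pair} holds again.

\emph{Step 3: summation.} Fix $j$, $\rho$ and $x'$. Let $X$ be the set of $x\in B_{K\rho}(x')$ such that $(x,\rho)$ is light, has level $j$ and falls under Case 2. If $x_0\in X$, all the balls $B_\rho(x)$ with $x\in X$ lie in $B_{20K\rho}(x_0)$, whose mass is at most $\Lambda2^{-j}(K\rho)^{m-2}$. Each of them has mass at least $2^{-j}\rho^{m-2}$. So at most $\Lambda K^{m-2}$ of them can be disjoint, and $\Vol(X)\le CK^{m-2}\rho^m$.

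Integrate \eqref{e:pair} against $\rho^{-3}dx\,d\rho$. Use Fubini's theorem, the bound on $\Vol(X)$ for the first term, and \eqref{e:Pj}. The light pairs of level $j$ contribute at most
\[
CK_j^{-2}\log K_j\;\mu(B_3)+CK_j^{b+m}2^{-j/2}\log K_j\;\nu(B_3).
\]
Since $K_j^{b+m}2^{-j/2}=K_0^{b+m}2^{-j/4}$, the sum over $j$ gives \eqref{e:claim}.\qed

\subsection{Energy decay}

\begin{lemma}\label{l:decay}
There is $\delta=\delta(m,N,Q)>0$ such that, if $u$ is stationary $Q$-harmonic in $B_{32}$ and $\kappa^2\theta(0,32)\le\delta$, then $\theta(0,1)\le(1-\delta)\theta(0,32)$.
\end{lemma}

\begin{proof}
Otherwise there are maps $u_i$, with targets $\N_i\subset\R^N$, that violate the statement for $\delta=1/i$. Let $U_i$ be the corresponding maps of ordered coordinates. Subtract their means on $B_{16}$, and multiply them by constants so that $\theta_i(0,32)=1$. Then $\theta_i(0,1)\to1$ and $\mu_i(B_{16})\le C$. Moreover \eqref{e:sub}--\eqref{e:growth} hold with $\kappa$ replaced by numbers tending to $0$. In particular the $U_i$ are $M$-admissible in $B_4$, with $M$ independent of $i$.

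A subsequence converges weakly in $W^{1,2}(B_{16})$, and strongly in $L^2$, to a map $U$ of mean zero. By \eqref{e:pinch}, $DU\cdot x=0$. Each partial sum $W=U^a_1+\dots+U^a_k$ is subharmonic, and $\int W\Delta\psi=0$ for all radial $\psi\in C^\infty_c(B_{16})$. So $W$ is harmonic. Being homogeneous of degree zero, it is constant, and hence $U=0$.

Now \eqref{e:mass} gives $\nu_i(B_3)\to0$. Theorem \ref{t:key}, applied to a fixed multiple of $U_i$, gives $\mu_i(B_1)\to0$. This contradicts $\mu_i(B_1)\ge\theta_i(0,1)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eps}]
Take $\e_0=2^{2-m}\delta/(1+\kappa^2)$. For $x\in B_{R_0/2}(x_0)$ and $R\le R_0/2$, monotonicity gives $\kappa^2\theta(x,R)\le\delta$. Hence $\theta(x,R/32)\le(1-\delta)\theta(x,R)$, and iteration gives the decay estimate. Morrey's lemma then bounds the H\"older seminorms of the functions $\mathcal G(u,T)$ uniformly in $T\in\A_Q(\R^N)$, where $\mathcal G$ is the metric of $\A_Q(\R^N)$. Letting $T$ range over a countable dense set, we find that $u$ has a H\"older continuous representative.
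\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strata}(i)]
Let $S=\sing_H(u)\cap B_1$. By Theorem \ref{t:eps}, $\mu(B_r(x))\ge\e_0r^{m-2}$ for $x\in S$ and $r\le1$. A maximal disjoint family of such balls gives
\[
\Vol(B_r(S))\le C\e_0^{-1}r^2\mu(B_r(S))\le C\e_0^{-1}\Lambda r^2 .
\]
Since $\mu$ is absolutely continuous, it follows that $\mu(B_r(S))\to0$. So the volume is $o(r^2)$ and $\Ha^{m-2}(S)=0$. The same argument applies near every point of $B_2$.
\end{proof}

\begin{remark}
The proof uses only inner stationarity and \eqref{e:sub}. It therefore gives $\e$-regularity for every inner stationary $U\in W^{1,2}(\Omega,\R^d)$ with $|\Delta U|\le\kappa|DU|^2$, in the spirit of Gr\"uter's theorem \cite{Gru} on conformal surfaces. In particular it proves Bethuel's theorem without Hardy spaces or a choice of gauge.
\end{remark}

\section{Quantitative stratification via covering arguments}\label{s:cover}

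We recall the definitions of \cite[Section 4]{HSV}. A ball $B_s(x)$ with $B_{2s}(x)\subset\Omega$ is \emph{$(k,\e)$-symmetric} if
\[
\theta(x,2s)-\theta(x,s)<\e\qquad\text{and}\qquad s^{2-m}\int_{B_s(x)}|D_Vu|^2\le\e
\]
for some $k$-dimensional linear subspace $V$. The stratum $\cS^k_{\e,r}$ consists of those $x$ for which no $B_s(x)$ with $r\le s<1$ is $(k+1,\e)$-symmetric, and $\cS^k_\e=\bigcap_{r>0}\cS^k_{\e,r}$. By Lemma \ref{l:sort}, $u$ and $U$ have the same strata. Only inner stationarity is used in this section. We assume $k<m$, since the case $k=m$ is trivial.

\subsection{Reifenberg theorems and a dichotomy}
For a finite measure $\omega$ let
\[
D^k_\omega(x,s)=\inf_Ls^{-k-2}\int_{B_s(x)}\dist^2(\cdot,L)\,d\omega ,
\]
the infimum being over affine $k$-planes. We quote three results.
\begin{itemize}
\item[(R1)] \cite[Theorem 3.4]{NV17}. There are $\delta_R,C_R>0$ depending only on $m$ such that the following holds. Let $B_{\varrho_i}(x_i)\subset B_2$ be disjoint balls with centers in $B_1$, and let $\omega=\sum\varrho_i^k\delta_{x_i}$. If $\int_{B_t(x)}\int_0^tD^k_\omega(\cdot,s)\frac{ds}s\,d\omega<\delta_Rt^k$ for all $B_t(x)\subset B_2$, then $\omega(B_1)\le C_R$.
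\item[(R2)] \cite[Corollary 1.3]{AT}. Let $S$ be a Borel set with $\Ha^k(S)<\infty$, and let $\omega=\Ha^k\mres S$. If $\int_0^1D^k_\omega(x,s)\frac{ds}s<\infty$ for $\omega$-a.e.\ $x$, then $S$ is $k$-rectifiable.
\item[(R3)] \cite[Theorem 7.1]{HSV}, which holds for every Sobolev map, combined with \eqref{e:pinch}. Suppose $B_{5s}(x)\subset\Omega$ and $s^{2-m}\int_{B_s(x)}|D_VU|^2\ge\e$ for all $(k+1)$-dimensional $V$. Then for every finite measure $\omega$,
\[
D^k_\omega(x,s)\le\frac{C(m)}{\e s^k}\int_{B_s(x)}\big(\theta(\cdot,4s)-\theta(\cdot,2s)\big)\,d\omega .
\]
\end{itemize}

In \cite{HSV}, minimality enters the covering argument through the compactness proof of Proposition 5.7. The next lemma replaces that proposition, and incorporates the argument of their Theorem 5.3.

\begin{lemma}\label{l:dich}
Given $\Lambda$ and $\e,\eta,\tau\in(0,1)$, there is $\delta\in(0,\frac15)$, depending only on these and on $m$, with the following property. Let $U$ be inner stationary in $B_{20}$ with $\E(0,20)\le\Lambda$. Let $x_0,\dots,x_k\in B_1$, each at distance at least $\tau$ from the affine span of the preceding ones, satisfy
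\[
E-\delta\le\theta(x_i,\tau)\le\theta(x_i,16)\le E .
\]
Then either $\theta(0,\tau)\ge E-\eta$, or $B_s$ is $(k+1,\e)$-symmetric for some $s\in[\delta,\frac12]$.
\end{lemma}

\begin{proof}
Constants depend on $m,\Lambda,\tau$. Let $L$ be the affine span of the $x_i$, and let $\bar x\in B_1$ be its point nearest to $0$. By \eqref{e:pinch} at the points $x_i$ and linear combination,
\[
\int_{B_7}\big(|D_LU|^2+|DU\cdot(x-\bar x)|^2\big)\le C\delta .
\]
For $x\in B_1$ and a unit vector $e$, test \eqref{e:inner} with $\varphi(|\cdot-x|/\tau)e$. This gives $|D_e\theta(x,\tau)|\le C\int_{B_2}|D_eU||DU|$. The right side is at most $C$, and at most $C\sqrt\delta$ when $e$ is parallel to $L$. Moving from $x_0$ to $\bar x$ and then to $0$, we get $\theta(0,\tau)\ge E-C\sqrt\delta-C|\bar x|$. So for small $\delta$ the first alternative holds, unless $|\bar x|\ge c\eta$.

In that case let $V$ be spanned by $\bar x$ and the directions of $L$. On $B_s$ we have $|DU\cdot\bar x|\le|DU\cdot(x-\bar x)|+s|DU|$. Hence
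\[
s^{2-m}\int_{B_s}|D_VU|^2\le C\eta^{-2}(\delta s^{2-m}+s^2).
\]
Choose $s_1\le\frac12$ with $C\eta^{-2}s_1^2\le\e/2$. By monotonicity, some $s=2^{-i}s_1$ with $0\le i\le1+\Lambda/\e$ has $\theta(0,2s)-\theta(0,s)<\e$. For $\delta$ small, this $s$ gives the second alternative.
\end{proof}

\subsection{Proof of Theorem \ref{t:strata}(ii)}
The scheme is that of \cite{NV16} and \cite[Section 8]{HSV}. We may assume $\e<1$. We shall choose $\tau=\tau(m)\le\frac1{10}$ and $\eta=\eta(m,\e)<\e$. Then $\delta$ is given by Lemma \ref{l:dich} for the energy bound $2^{m-2}\Lambda$.

Fix $r\le\frac1{20}$ and put $\cS=\cS^k_{\e,\delta r}\cap B_1$. Let $\mathfrak m(E)$ be the supremum of $(r/R)^k\#Z$ over all $R\in[r,\frac1{20}]$ and all $r$-separated sets $Z\subset\cS$ with
\[
\operatorname{diam}Z<R\qquad\text{and}\qquad\theta(\cdot,16R)\le E\ \text{ on }Z .
\]
It is finite, and it vanishes for $E<0$. We claim that
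\begin{equation}\label{e:rec}
\mathfrak m(E)\le C(m)\big(1+\mathfrak m(E-\delta)\big).
\end{equation}
Fix $R$ and $Z$ as in the definition.

\emph{Step 1: the covering.} For $x\in Z$ and scales $t=2^{-i}R\in[r,R]$, let
\[
F(x,t)=\{x'\in Z\cap B_t(x):\theta(x',\tau t)\ge E-\delta\}.
\]
Call this set \emph{thin} if it lies in the $\tau t$-neighborhood of an affine $(k-1)$-plane; for $k=0$ this means that it is empty. If it is not thin, Lemma \ref{l:dich} applies after rescaling. Since $x\in\cS$, it gives $\theta(x,\tau t)\ge E-\eta$. Let $t_x$ be the largest scale at which $F(x,t)$ is thin, or the smallest scale if there is none.

We look for $Z'\subset Z$ such that
\begin{equation}\label{e:pack}
Z\subset\bigcup_{x\in Z'}B_{t_x}(x),\qquad\sum_{x\in Z'}t_x^k\le C(m)R^k .
\end{equation}
If some $t_x$ equals $R$, that single point will do. Otherwise $F(x,2t_x)$ is never thin, so with $\varrho_x=t_x/5$ we have
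\begin{equation}\label{e:eta}
E-\eta\le\theta(x,\varrho_x)\le\theta(x,16R)\le E\qquad\text{for all }x\in Z .
\end{equation}
Vitali's lemma gives $Z'$ with the covering property and with the balls $B_{\varrho_x}(x)$ disjoint.

\emph{Step 2: the packing bound.} Let $\omega_t$ be the sum of $\varrho_x^k\delta_x$ over $x\in Z'$ with $\varrho_x\le t$. We prove, by upward induction on $t=2^{-i}R\le R$, that $\omega_t(B_t(x))\le C_Rt^k$ for all $x\in\R^m$. This is trivial for $t<r/5$, and the case $t=R$ gives \eqref{e:pack}.

Assume the bound at all dyadic scales below $t$. Then
\begin{equation}\label{e:coarse}
\omega_s(B_{2s}(x'))\le C(m)s^k\qquad\text{for all }x'\in\R^m,\ s\le2t .
\end{equation}
Indeed, the atoms with $\varrho_x\le s/8$ are handled by the inductive assumption, and the others by disjointness.

Let $\omega=\omega_t\mres B_t(x)$. Let $x'$ be one of its atoms and $s\le2t$. Then $D^k_\omega(x',s)=0$ unless $B_s(x')$ contains a second atom. In that case all atoms in $B_s(x')$ have radius less than $s$. By \eqref{e:eta}, $\theta(x',2s)-\theta(x',s)<\e$. Since $s\ge\delta r$ and $x'\in\cS$, (R3) applies. For any ball $B_{t'}(x'')\subset B_{2t}(x)$, Fubini's theorem, \eqref{e:coarse} and \eqref{e:eta} now give
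\begin{align*}
\int_{B_{t'}(x'')}\int_0^{t'}D^k_\omega(\cdot,s)\frac{ds}s\,d\omega
&\le\frac{C(m)}\e\int_{B_{2t'}(x'')}\int_{\varrho_{x'}}^{t'}\big(\theta(x',4s)-\theta(x',2s)\big)\frac{ds}s\,d\omega_{t'}(x')\\
&\le C(m)\,\e^{-1}\eta\,(t')^k .
\end{align*}
For $\eta$ small, (R1) closes the induction.

\emph{Step 3: the recursion.} Let $x\in Z'$. If $t_x<16r/\tau$, then $Z\cap B_{t_x}(x)$ has at most $C(m,\tau)$ points. Otherwise $F(x,t_x)$ is thin. It is then a union of $C(m)\tau^{1-k}$ sets of diameter less than $\tau t_x$, each with at most $\mathfrak m(E)(\tau t_x/r)^k$ points. The rest of $Z\cap B_{t_x}(x)$ is a union of $C(m,\tau)$ sets of diameter less than $\tau t_x/16$, on which $\theta(\cdot,\tau t_x)<E-\delta$. Summing with \eqref{e:pack}, we get
\[
\mathfrak m(E)\le C(m)\,\tau\,\mathfrak m(E)+C(m,\tau)\big(1+\mathfrak m(E-\delta)\big).
\]
A small $\tau=\tau(m)$ gives \eqref{e:rec}.

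Iterating \eqref{e:rec} yields $\mathfrak m(2^{m-2}\Lambda)\le C(m,\Lambda,\e)$. So for $r\le R\le1$ and any $x$, the set $\cS^k_{\e,\delta r}\cap B_1\cap B_R(x)$ is covered by $C(R/r)^k$ balls of radius $r$. Replacing $r$ by $r/\delta$ gives the volume estimate, which is trivial when $r>\delta R$.

\emph{Step 4: rectifiability.} Letting $r\to0$, we see that $\omega=\Ha^k\mres(\cS^k_\e\cap B_1)$ satisfies $\omega(B_s(x))\le Cs^k$ for all balls. By Fubini's theorem and \eqref{e:tele}, the right side of (R3) is integrable against $\frac{ds}s\,d\omega(x)$ over $s<\frac15$. At each $x\in\cS^k_\e\cap B_1$ we have $\theta(x,2s)-\theta(x,s)<\e$ for all small $s$, so (R3) applies for those $s$. Now (R2) shows that $\cS^k_\e\cap B_1$ is $k$-rectifiable.\qed

\section{The codimension three estimate}\label{s:three}

For $Q=1$, the role of energy concentration on $(m-2)$-planes was discovered by F.-H. Lin \cite{FLin}, and the corresponding volume estimates are in \cite{NV17}.

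\subsection{Proof of Theorem \ref{t:three}}
Assume (a). After covering $K$ by finitely many balls and rescaling, we may suppose that $\overline{B_2}\subset\Omega$ and consider only the points of $B_1$. We claim that for some $\e>0$,
\begin{equation}\label{e:incl}
\Sigma_r(u)\cap B_1\subset\cS^{m-3}_{\e,8r}(u)\qquad\text{for all }u\in\cF,\ r<\tfrac18 .
\end{equation}
If not, there are $u_i\in\cF$, $x_i\in\Sigma_{r_i}(u_i)\cap B_1$ and $s_i\in[8r_i,1)$ such that $B_{s_i}(x_i)$ is $(m-2,1/i)$-symmetric for $u_i$, with a subspace $L_i$. Let $\mu_i$ be the energy measure of $u_i(x_i+s_i\,\cdot)$. By monotonicity $\mu_i(B_1)\le C$ and $\mu_i(B_{1/8})\ge8^{2-m}\e_0$. By \eqref{e:pinch} and \eqref{e:height},
\[
\int_{B_{1/2}}\dist^2(\cdot,L_i)\,d\mu_i\to0 .
\]
Along a subsequence, the balls $B_{s_i/2}(x_i)$ show that $\cF$ concentrates. This proves \eqref{e:incl}.

Theorem \ref{t:strata}(ii) now gives (b), the cases $8r>R$ and $8r\ge1$ being trivial. It also gives the rectifiability, because \eqref{e:incl} implies $\sing_H(u)\cap B_1\subset\cS^{m-3}_\e(u)$.

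Conversely, assume (b). Let the energy measures $\mu_i$ of $v_i=u_i(x_i+R_i\,\cdot)$ converge in $B_1$ to a measure $\mu$ supported on an $(m-2)$-plane $L$. Fix $\lambda<1$ and small $r>0$. By (b), the set $\Sigma_r(v_i)\cap B_\lambda$ is covered by $Cr^{3-m}$ balls of radius $r$. By monotonicity its $\mu_i$-measure is at most $Cr$. At all other points of $B_\lambda$, Theorem \ref{t:eps} gives $\E(x,s)\le C(s/r)^{2\alpha}$ for $s<r$. Those among them that lie in $B_s(L)$ therefore carry mass at most $C(s/r)^{2\alpha}$. Hence
\[
\mu(B_\lambda)=\mu(B_\lambda\cap B_s(L))\le Cr+C(s/r)^{2\alpha}.
\]
Letting $s\to0$ and then $r\to0$ gives $\mu=0$.\qed

\subsection{Examples}
\emph{Minimizers.} A sequence of minimizers with bounded energy has a subsequence whose energies converge, on every interior ball, to those of a Sobolev map \cite[Lemma 4.1]{Hir}. The limiting measures are thus absolutely continuous. So the family of all minimizers on $B_2$ with energy at most $\Lambda$ does not concentrate, and we recover Theorem \ref{t:HSV}.

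\emph{Stable maps into spheres.} Call $u$ stable if the second derivative of the energy at $t=0$ is nonnegative along $\sum_\ell\llbracket\exp_{u_\ell}(tY(x,u_\ell))\rrbracket$, for all smooth tangent fields $Y$ compactly supported in $x$. Let $\N=\mathbb S^n$ with $n\ge3$. As in the single valued case \cite{HW}, take $Y=\psi(x)(e_a-p^ap)$ and sum over $a=1,\dots,n+1$. Computing sheet by sheet gives
\[
(n-2)\int\psi^2|Du|^2\le nQ\int|D\psi|^2 .
\]
This inequality is scale invariant and passes to limiting measures. Since $(m-2)$-planes have zero capacity, there is no concentration. Hence the conclusions of Theorem \ref{t:HSV} hold for all stable stationary $Q$-harmonic maps into $\mathbb S^n$.

\emph{Concentration occurs in every target if $Q\ge3$.} When $Q=1$, concentration is impossible if $\N$ contains no nonconstant harmonic two-sphere \cite{FLin}. No condition on $\N$ can play this role for $Q\ge3$, as long as $\dim\N\ge1$.

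Indeed, let $\gamma\colon\R/\mathbb Z\to\N$ be a nonconstant closed geodesic, which exists by the theorem of Lyusternik and Fet. Let $\xi=e^{2\pi i/3}$, and let $\wp$ be the Weierstrass function of the lattice $\mathbb Z[\xi]$. The fibers of $\wp'$ on the torus are the orbits $\{w,\xi w,\xi^2w\}$. So
\[
v(z)=\sum_{j=0}^2\big\llbracket\gamma(2\operatorname{Re}(\xi^jw))\big\rrbracket,\qquad\wp'(w)=z,
\]
defines a nonconstant map $\mathbb C\to\A_3(\N)$. It has finite energy by conformal invariance.

Away from finitely many points, $v$ is locally a sum of three smooth harmonic maps. Thus $u(y,z)=v(z)$ satisfies \eqref{e:outer} outside a set of zero capacity, and hence everywhere. Moreover $\sum_j(d\operatorname{Re}(\xi^jw))^2=\frac32|dw|^2$. The tensor in \eqref{e:inner} is therefore $|Dv(z)|^2$ times the projection onto the $y$-plane, which is divergence free. So the maps $v(z/\lambda)$ are stationary with locally bounded energy, and they concentrate on $\{z=0\}$ as $\lambda\to0$. For $Q>3$ one adds constant sheets.

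\end{document}
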